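\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand\thmname{}
\newtheorem*{innernamed}{\thmname}
\newenvironment{namedtheorem}[1]
  {\renewcommand\thmname{#1}\begin{innernamed}}{\end{innernamed}}

\newcommand\XX{\mathcal X}
\newcommand\bX{\mathbf X}
\newcommand\bY{\mathbf Y}
\newcommand\bT{\mathbf T}
\newcommand\bS{\mathbf S}
\newcommand\bJ{\mathbf J}
\newcommand\bC{\mathbf C}
\newcommand\bD{\mathbf D}
\newcommand\bZ{\mathbf Z}
\newcommand\gen[1]{\langle #1\rangle}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\Sp{Sp}
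\DeclareMathOperator\PSp{PSp}
\DeclareMathOperator\SO{SO}
\newcommand\POm{\mathrm P\Omega}

\begin{document}

\title[Saturated periodic groups of finite 2-rank]
{Periodic groups of finite 2-rank \\ saturated with simple groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that every finite subgroup of a periodic group $G$ lies in a finite
simple subgroup of Lie type of bounded rank. We show that if $G$ has finite
2-rank, then $G$ is a simple group of Lie type over a locally finite field.
This settles Shlepkin's problem (Kourovka Notebook, 14.101) in odd
characteristic. All Lie types are covered, and both the type and the
characteristic may vary from one subgroup to another.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Saturated groups}

A group is {\em saturated} with a class of finite groups if each of its finite
subgroups lies in a subgroup isomorphic to a member of the class. For locally
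finite groups this is a strong condition. By work of Belyaev, Borovik,
Hartley--Shute and Thomas \cite{Be,Bo,HS,Th}, a locally finite group saturated
with finite simple groups of Lie type of bounded rank is a group of Lie type
over a locally finite field. For periodic groups the condition can be very
weak: free Burnside groups of large odd exponent are saturated with cyclic
groups. A.~K.~Shlepkin asked whether periodicity nevertheless suffices in the
theorem just quoted \cite[Problem 14.101]{KN}.

\begin{namedtheorem}{Shlepkin's Problem}
Let $G$ be a periodic group saturated with finite simple groups of Lie type of
bounded rank. Must $G$ be a simple group of Lie type?
\end{namedtheorem}

The {\em 2-rank} $m_2(G)$ is the supremum of the ranks of the elementary
abelian 2-subgroups of $G$. We answer the question whenever it is finite.

\begin{namedtheorem}{Main Theorem}
A periodic group of finite 2-rank which is saturated with finite simple groups
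of Lie type of bounded rank is a simple group of Lie type over a locally finite
field. In particular it is locally finite.
\end{namedtheorem}

In odd characteristic a bound on the Lie rank gives a bound on the 2-rank, so
we obtain the following.

\begin{namedtheorem}{Odd Characteristic Case}
A periodic group saturated with finite simple groups of Lie type of bounded
rank, over fields of arbitrary odd characteristics, is a simple group of Lie
type over a locally finite field.
\end{namedtheorem}

\subsection*{One type vs.~many}

The problem has been attacked one or two Lie types at a time; see the survey
\cite{LM17}. The answer is known to be positive for $\PSL_2$ \cite{RF}, for
$\PSL_3$ and $\mathrm{PSU}_3$ \cite{LS}, for groups of Lie rank one \cite{Shl},
and in odd characteristic for some further small types, among them ${}^3D_4$
and $G_2$ \cite{LM18,ZLM}. The result closest to ours is due to Lytkina and
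Mazurov \cite{LM21}, who treat orthogonal groups of a fixed odd dimension in
odd characteristic. They also treat $\PSp_6$ in odd characteristic, assuming
that centralizers of involutions are locally finite \cite{LM22}.

A solution for each type separately would not give the Main Theorem. Until $G$
is known to be locally finite, its finite simple subgroups need not form a
directed system, so one cannot pass to a cofinal family of a single type or
characteristic.

\subsection*{Uniqueness and descent}

We first construct a candidate $H$ for $G$. It is determined by the centralizer
of a single elementary abelian 2-subgroup.

\begin{namedtheorem}{Theorem \ref{uniqueness}}
Let $G$ be an infinite group as in the Main Theorem. Then $G$ has a simple
subgroup $H$ of Lie type in odd characteristic, and $H$ has an elementary
abelian 2-subgroup $Q$ with $C_H(Q)$ infinite, such that $H$ contains every
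locally finite subgroup $Y\ge Q$ with $C_Y(Q)$ infinite.
\end{namedtheorem}

We then show that $C_G(P)\le H$ as $P$ runs down a chain of subgroups from $Q$
to $1$. Each step rests on Theorem \ref{normality}. If an involution
$v\in C_H(P)$ fixes just one coset of $C_H(P)$ in $C_G(P)$, and centralizes no
component of $C_H(P)$, then the product of these components is normal in
$C_G(P)$. Once $H$ is constructed, all case distinctions concern $H$ alone, and
the types of the other finite simple subgroups play no part.

Several of the ideas have been used before. The use of Shunkov's theorem below
a large elementary abelian subgroup is found in the work of Lytkina and Mazurov
on orthogonal groups, and the treatment of a torus through an automorphism of
order three in \cite{LS}. Generation by centralizers of subgroups of index two
in an elementary abelian 2-group is studied in \cite{Se} for finite groups of
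Lie type and in \cite{BC} for connected groups; we need a variant that omits
the central tori. Involutions with a unique fixed point were studied in finite
groups by Holt \cite{Ho}, and Lemma \ref{dihedral} adapts the classical
factorization of a strongly embedded subgroup.

\subsection*{Characteristic two}

The Main Theorem allows finitely many groups of characteristic two in the
saturating class. It does not cover groups of infinite 2-rank, and we make no
claim about that part of Shlepkin's problem.

\subsection*{Contents}

In \S\ref{sec:prelim} we introduce {\em hulls}, ultraproducts through which
algebraic groups can be applied to locally finite subgroups of $G$. In
\S\ref{sec:maxrank} we show that elementary abelian 2-subgroups of maximal rank
have locally finite centralizers. The subgroup $H$ is constructed in
\S\ref{sec:uniqueness}, and the normality theorem is proved in
\S\ref{sec:normality}. The descent is carried out in \S\ref{sec:descent}.

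\section{Preliminaries}\label{sec:prelim}

The Main Theorem is trivial for finite groups, so we assume the following
throughout.

\begin{hypothesis}
$G$ is an infinite periodic group of finite 2-rank $m$, and $\XX$ is a set of
finite simple subgroups of $G$, of Lie type and bounded rank, such that every
finite subgroup of $G$ lies in a member of $\XX$.
\end{hypothesis}

{\em Bounded} means bounded in terms of $m$ and the bound on the rank. The
members of $\XX$ of characteristic two have bounded order. A member of odd
characteristic $p$ is written $X=O^{p'}(\bX^\sigma)$, with $\bX$ a simple
algebraic group of adjoint type and $\sigma$ a Steinberg endomorphism. We write
$q$ for its field parameter and define $\epsilon=\pm1$ by
$q\equiv\epsilon \pmod 4$. Algebraic groups are set in boldface, and $\bT[n]$
is the $n$-torsion of a torus $\bT$.

An {\em elementary} group is an elementary abelian 2-group, and a {\em
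hyperplane} is a subgroup of index two in such a group. The {\em layer} of a
group is the product of its components. We use freely that two involutions of a
periodic group generate a finite group, and that local finiteness is closed
under extensions.

\subsection{Involutions and algebraic groups}

\begin{fact}[\cite{Shu}]\label{shunkov}
A periodic group containing an involution with finite centralizer is locally
finite.
\end{fact}

We take the classes and centralizers of involutory automorphisms from
\cite[Tables 4.3.1 and 4.5.1]{GLS}. The following general consequences will be
used often; see also \cite{St}.

\begin{fact}\label{centralizers}
Let $P$ be an elementary group of automorphisms of a connected reductive group
$\bY$ in characteristic other than two.
\begin{enumerate}
\item $C_\bY(P)^\circ$ is reductive, with Lie algebra the fixed space of $P$ on
$\Lie\bY$. The component group of $C_\bY(P)$ is a 2-group whose order is
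bounded in terms of $|P|$ and $\dim\bY$.
\item Let $P=\gen v$. If $C_\bY(v)$ is finite, then $\bY$ is a torus inverted
by $v$. If $C_\bY(v)^\circ$ is a torus, then each simple factor of $\bY$ has
type $A_1$ and is normalized, but not centralized, by $v$.
\item If $\bY\ne1$ is semisimple and $v\in P$ centralizes no simple factor,
then $\dim\bY-\dim C_\bY(v)$ exceeds the rank of $\bY$.
\end{enumerate}
\end{fact}

\begin{fact}\label{unions}
Let $H$ be an infinite directed union of finite simple groups of a fixed Lie
type, in odd characteristic.
\begin{enumerate}
\item $H$ is the simple group of that type over a locally finite field $K$, and
the large terms of the union are subfield subgroups \cite{HS,Th}.
\item Let $A$ and $B$ be products of components of centralizers of elementary
subgroups of $H$, with Zariski closures $\mathbf A$ and $\mathbf B$. If $A$
embeds in $B$, then $\mathbf A$ is isogenous to a section of $\mathbf B$. If
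moreover $\dim\mathbf A=\dim\mathbf B$, the embedding is onto.
\end{enumerate}
\end{fact}

Part (2) is the theorem of Borel and Tits on abstract homomorphisms \cite{BT},
applied to the $K$-simple quotients of the closure of the image of $A$. One
uses that no proper extension of the locally finite field $K$ embeds in $K$.

\begin{lemma}\label{torus}
Let $\bY$ be a closed subgroup of a connected semisimple group $\bJ$. Suppose
that a torus $\bS\le\bY$ acts trivially on $\Lie\bJ/\Lie\bY$. Then $\bY$
contains every simple factor of $\bJ$ not centralized by $\bS$.
\end{lemma}

\begin{proof}
Take a cocharacter $\lambda$ of $\bS$ with the same centralizer as $\bS$. The
connected unipotent groups $U_\bY(\lambda)\le U_\bJ(\lambda)$ contracted by
$\lambda$ have the same Lie algebra, so they coincide. The same holds for
$-\lambda$. The unipotent radicals of two opposite proper parabolic subgroups
generate a simple group.
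\end{proof}

\subsection{Hulls}

Let $Y\le G$ be infinite and locally finite. For each finite $F\le Y$ choose
$X_F\in\XX$ containing $F$. Take an ultrafilter on the set of these $F$ which
contains every set $\{F:F\ge F_0\}$. We call the ultraproduct $X^*$ of the
$X_F$ a {\em hull} of $Y$. Writing $A^*$ for the ultrapower of a subgroup
$A\le G$, we have
$$Y\le X^*\le G^*.$$

Almost all $X_F$ have odd characteristic and the same Lie type. The
ultraproduct $\bX$ of the corresponding algebraic groups is a simple algebraic
group in characteristic other than two, and carries an endomorphism $\sigma$.
Each closed connected $\sigma$-stable subgroup $\bY$ contains $\bY\cap X^*$ as
a dense subgroup. We transfer terminology from almost all $X_F$ to $X^*$. For
example, if $P\le X^*$ is elementary, the components of $C_{X^*}(P)$ are
ultraproducts of components, and correspond to the $\sigma$-orbits of simple
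factors of $C_\bX(P)^\circ$.

\begin{lemma}\label{counting}
Let $X^*$ be a hull and let $A\le G$. Let $\bY$ be generated by closed
connected $\sigma$-stable subgroups $\bY_1,\dots,\bY_s$ with
$\bY_i\cap X^*\le A^*$. Let $J$ be $X^*$ or a component of the centralizer of
an elementary subgroup. If $J\le\bY$, then $J\le A^*$.
\end{lemma}

\begin{proof}
After repeating factors, the product map $\bY_1\times\dots\times\bY_s\to\bY$ is
onto. Let $d$ be the dimension of its domain. Off a proper closed subset, its
fibers have dimension $d-\dim\bY$. Put $\rho=|X_F|^{1/\dim\bX}$. Up to constant
factors, the domain has $\rho^d$ points in $X_F^s$, while a subvariety of
dimension $e$ has at most $\rho^e$, uniformly in families \cite[\S4]{LP}. So
the image of these points has size at least a constant times $\rho^{\dim\bY}$.
Hence $A^*\cap\bY\cap X^*$ has finite index in $\bY\cap X^*$. Finally, large
quasisimple groups have no proper subgroups of bounded index.
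\end{proof}

\begin{lemma}\label{bounded}
Suppose that $E\le G$ is elementary and $C_G(E)$ is finite. Then $|C_G(E)|$ is
bounded, and $E$ lies in a hull.
\end{lemma}

\begin{proof}
Take $P<E$ maximal with $C_G(P)$ infinite. By Fact \ref{shunkov}, $C_G(P)$ is
locally finite. In a hull of it we have $C_{X^*}(E)=C_G(E)$. So $C_\bX(E)$ is
finite, and Fact \ref{centralizers}(1) applies.
\end{proof}

\section{Elementary subgroups of maximal rank}\label{sec:maxrank}

The object of this section is the following result.

\begin{theorem}\label{maxrank}
If $E\le G$ is elementary of rank $m$, then $C_G(E)$ is finite or abelian.
\end{theorem}

\subsection{The finite groups}

We divide the simple groups of Lie type in odd characteristic into three
classes. The sign $\eta=\pm1$ distinguishes untwisted from twisted groups, and
$\PSL_4^\eta$ and $\PSp_4$ count as orthogonal groups.
\begin{enumerate}
\item[I.] $\PSL_n^\eta$ with $n=3$ or $n\ge5$, and $E_6^\eta$.
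\item[II.] $\PSp_{2n}$ with $n=3$ or $n\ge5$, and $G_2$, ${}^3D_4$, $F_4$,
$E_7$, $E_8$.
\item[III.] $\PSL_2$, ${}^2G_2$, $\PSp_8$, and the groups $\POm_n$ with
$n\ge5$.
\end{enumerate}

\begin{lemma}\label{finitegroups}
Let $X$ be a finite simple group of Lie type in odd characteristic, and let
$E\le X$ be elementary of rank $m_2(X)$.
\begin{enumerate}
\item If $C_\bX(E)$ is infinite, then it is abelian, $X$ is in class I, and $E$
is of one of two kinds.

{\em Standard:} $C_\bX(E)$ is a maximal torus $\bT$ on which $\sigma$ acts as
the power $\eta q$, and $E=\bT[2]\cap X$. Each group in class I has exactly one
class of such subgroups.

{\em Exceptional:} $X=\PSL_6^\eta(q)$, and $E$ is the image of
$Q_8\otimes\{\pm1\}^3$ with $Q_8\le\SL_2(q)$. Here $E$ has rank $4$, and
$C_\bX(E)^\circ$ is the image of the group of scalars on three planes.
\item In class II, $m_2(X)$ is one more than the rank of $\bX$, except that
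$m_2({}^3D_4(q))=3$.
\item If $X=\POm_n(q)$, then up to triality $E$ is the image of the group of
all sign changes of determinant one in an orthogonal basis. If $X=\PSp_8(q)$,
then $E$ is the image of $Q_8\otimes D_8\otimes D_8$, of rank $6$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Gr} (see also \cite{ADL}), the largest elementary subgroups of the
adjoint groups $G_2$, $F_4$, $E_7$, $E_8$ are the groups $\bT[2]\gen w$, where
$\bT$ is a maximal torus inverted by $w$. Those of $E_6$ are the groups
$\bT[2]$. If $\sigma$ acts on $\bT$ as $\epsilon q$, then $\bT[2]$ consists of
squares in $\bT^\sigma$ and so lies in $X$. The coset $\bT w$ consists of
involutions and meets $X$. This disposes of the first four types, and also
gives $m_2(\PSp_{2n}(q))\ge n+1$. In $E_6$, the map $\sigma$ fixes $\bT[2]$
pointwise exactly when it acts on $\bT$ as $\eta q$. The cases $\PSL_2$ and
${}^2G_2$ are clear. The group ${}^3D_4(q)$ has 2-rank three, and its
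involutions have trace $-4$ on $\Lie\bX$, so
$\dim C_\bX(E)=(28-7\cdot4)/8=0$.

Now let $X$ be classical, with natural module of dimension $d$, and let
$\tilde E$ be the preimage of $E$ in the quasisimple linear group. If the
commutator form of $\tilde E$ has rank $2k$, then the irreducible constituents
of $\tilde E$ have degree $2^k$, whence
$$m_2(E)\le 2k+d/2^k-1.\leqno(*)$$

Let $X=\PSL_n^\eta(q)$ be in class I. Sign changes give $m_2(X)\ge n-2$, and
give $m_2(X)\ge n-1$ if $X$ contains the image of a reflection. Suppose $k=0$.
Then $\sigma$ multiplies the weights of $\tilde E$ by a fixed character. This
character is trivial, since otherwise the weights fall into pairs with a fixed
ratio and $m_2(E)\le n/2$. There are at least $n-1$ weights. If there were just
$n-1$, then $E$ would have rank $n-2$ and contain the image of a reflection,
which is impossible. So $E$ is standard. If $k>0$, then $(*)$ leaves
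$(n,k)=(8,3)$, where $\tilde E$ is irreducible, and $(6,1)$. In the last case
$\tilde E$ has three $\sigma$-stable constituents of degree two. Taking
determinants shows that $E$ induces a subgroup of $\PSL_2(q)$ on each, so $E$
is exceptional.

For orthogonal groups the claim is clear if $n$ is odd. If $n$ is even, sign
changes give rank $n-2$. If $k=0$ and $\tilde E$ has an element of order four,
then the weights are paired by duality and $m_2(E)\le n/2$. So $k=0$ leads to
an orthogonal basis. For $n\ge8$ and $k>0$, $(*)$ leaves only the extraspecial
subgroups of $\Omega_8^+(q)$, whose images are triality conjugates of groups of
sign changes. For $n=6$, $(*)$ shows that $\PGL_4$ has just one class of
elementary subgroups of rank four.

In $\PSp_{2n}(q)$ with $n\ge3$, the case $k=0$ gives rank at most $n$. So $(*)$
forces $k=3$ if $n=4$, and $k=1$ otherwise, with equality in $(*)$. The
constituents are then distinct and self-dual, so $C_\bX(E)$ is finite.
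\end{proof}

We call $\POm_n(q)$ {\em mixed} if $n$ is even and the form has nonsquare
determinant. Then the group is $\SO_n(q)/\{\pm1\}$, and in an orthogonal basis
each of the two square classes of norms occurs an odd number of times. In the
other cases the spinor norm shows that the basis in (3) has all its norms in
one class, and we take them to be $1$.

A {\em transvection} of $E$ is a nontrivial automorphism $\tau$ centralizing a
hyperplane, its {\em axis}. Its {\em center} is $[E,\tau]$. If $E$ is standard,
then the Weyl group, which is $\Sym(n)$ or $O_6^-(2)$, acts faithfully on $E$.
Its transvections are exactly its reflections, and distinct reflections have
distinct centers. If $E$ is exceptional, then it is normalized by
$\SL_2(3)\times\Sym(3)$, and $N_X(E)$ acts on $C_\bX(E)^\circ$ through the
permutations of the three planes. In both cases we have the following.
\begin{enumerate}
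\item[(T1)] An element of $N_X(E)$ inducing a transvection acts on the torus
$C_\bX(E)^\circ$ trivially or as a reflection. In the latter case the
reflection determines the center of the transvection.
\item[(T2)] The odd part of $C_X(E)$ is generated by elements inverted by such
reflections.
\end{enumerate}

\subsection{Theorem \ref{maxrank}}

Fix $E\le G$ of rank $m$, and put $C=C_G(E)$.

\begin{lemma}\label{twopart}
If $C$ is infinite, then its finite subgroups are abelian and its 2-elements
form a central subgroup.
\end{lemma}

\begin{proof}
Let $E\le X\in\XX$. In odd characteristic, $C_X(E)$ is abelian or is a 2-group
of bounded order. In characteristic two, $C_X(E)$ has bounded order and
$F^*(C_X(E))=O_2(C_X(E))$ \cite[\S3.1]{GLS}. If its Sylow 2-subgroup is
abelian, then that subgroup is normal and self-centralizing, and all its
involutions lie in $E$. By coprime action $C_X(E)$ is then an abelian 2-group.
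Thus nonabelian finite subgroups of $C$ have bounded order, and infinite
locally finite subgroups of $C$ are abelian.

Suppose that $C$ has a nonabelian finite subgroup. Then it has a nonabelian
finite 2-subgroup $S$, which we take of maximal order. For $x\in C_C(S)$ choose
$X\ge\gen{S,x}$. Then $S$ is a Sylow subgroup of $C_X(E)$, so $x\in S$. Hence
there are $E\le P<P_1\le S$ with $|P_1:P|=2$ such that $C_C(P)$ is infinite and
$C_C(P_1)$ is finite. By Fact \ref{shunkov} applied to $N_C(P)/P$, the group
$N_C(P)$ is locally finite, and so abelian. But then $C_C(P_1)$ is infinite, a
contradiction.

Suppose inductively that the elements of $C$ of order dividing $2^i$ form a
central subgroup. Two elements of order dividing $2^{i+1}$ generate a dihedral
group modulo this subgroup, so they generate a finite group and commute. Such
elements therefore form an abelian normal subgroup. It generates a locally
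finite group together with any element of $C$, so it is central.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maxrank}]
Assume that $C$ is infinite, and let $A$ be its subgroup of 2-elements. Put
$$N=N_G(E)/A,\qquad O=C/A.$$
It suffices to show that $O$ is locally finite. Each finite subgroup of $N$ is
the image of a subgroup of some $X\in\XX$ containing $E$. Call $X$ {\em
relevant} if $E$ is standard or exceptional in $X$. In the other groups
$C_X(E)$ is a 2-group, so we may assume that relevant groups exist.

Suppose first that $m=2$, or that $E$ is exceptional in every relevant group.
Then $N$ has an element inducing on $E$ an automorphism of order three without
fixed points. Every such element $y$ satisfies $y^3=1$. Indeed, in a relevant
group $y$ permutes three lines or planes cyclically, so its cube has conjugate
diagonal blocks and is a 2-element. Applying this to $ty$ and $ty^{-1}$ for
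$t\in O$ gives
$$t\,t^yt^{y^2}=t\,t^{y^2}t^y=1.$$
So $t$ commutes with $t^y$ and $t^{y^2}$. Varying $y$ in its coset, we see that
$t$ commutes with all $O$-conjugates of these two elements, and hence with its
own conjugates. So $O$ is generated by abelian normal subgroups, and is locally
finite.

For the remaining cases, let $\tau$ be a transvection in $N/O$. It lifts to a
single $O$-class of involutions $r\in N$, and we put
$O_\tau=[O,r]\trianglelefteq O$. By (T2) it suffices to show that $O_\tau$ is
solvable whenever $\tau$ is induced by a reflection of a relevant group.

If transvections $\tau,\tau'$ commute and have different centers, then
$$\text{every involution over $\tau$ commutes with every involution over
$\tau'$.}\leqno(\dagger)$$
For if $r,r'$ are such involutions, then both invert $(rr')^2\in O$. If this
element were nontrivial, then by (T1) they would act as distinct commuting
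reflections on the torus of a relevant group. Two such reflections invert no
common nontrivial element of odd order. Note also that
$$O_{\tau_1}\le O_{\tau_2}O_{\tau_3}\leqno(\ddagger)$$
whenever $\tau_1,\tau_2,\tau_3$ are the transvections of a subgroup $\Sym(3)$.

Suppose that all relevant groups have type $E_6^\eta$. Let $\tau,\tau'$ be
noncommuting reflections in one of them. The reflections orthogonal to $\tau$
or to $\tau'$ generate $W(E_6)$. So by $(\dagger)$ the group
$O_\tau\cap O_{\tau'}$ is centralized by every involution over a reflection,
and is central in $O_\tau$. By $(\ddagger)$, $[O_\tau,O_\tau]$ lies in a
product of two such intersections. Thus $O_\tau$ is nilpotent.

There remains the case in which $E$ is standard in some $X=\PSL_n^\eta(q)$ with
$n\ge5$. Take $n$ maximal. Then finite subgroups of $O$ have rank at most
$n-1$. If $m$ is odd, all relevant groups are of this form with $n=m+1$. If $m$
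is even, the centers of the transpositions generate $E$. The center and the
axis of any transvection $\tau$ then define two nontrivial bipartitions of
$\{1,\dots,n\}$. Some pair is separated by both, and the corresponding
transposition generates $\Sym(3)$ with $\tau$, so is conjugate to $\tau$. In
either case it is enough to treat the groups $O_{ij}$ attached to the
transpositions of $X$.

By $(\dagger)$, the group $B_1=O_{12}\cap O_{13}$ is centralized by the
involutions over transpositions disjoint from $(12)$ or from $(13)$. Hence it
is centralized by those over all transpositions fixing $1$. So
$B_1=\bigcap_jO_{1j}$, and $B_1$ commutes with $O_{jk}$ for $j,k\ne1$. The
analogous groups $B_1,\dots,B_n$ are therefore conjugate in $N$ and commute in
pairs. If they were nonabelian, there would be a prime $\ell$ and elements
$b_i\in B_i$ of order $\ell$ modulo $Z(B_i)$. These would generate a finite
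abelian group of rank $n$. So the $B_i$ are abelian. By $(\ddagger)$ we have
$[O_{12},O_{12}]\le B_1B_2$, and $O_{12}$ is solvable.
\end{proof}

\section{A uniqueness subgroup}\label{sec:uniqueness}

We next construct the subgroup that will turn out to be $G$.

\begin{theorem}\label{uniqueness}
There are a simple subgroup $H\le G$ of Lie type over an infinite locally
finite field of odd characteristic, and an elementary subgroup $Q\le H$ with
$C_H(Q)$ infinite and $N_G(Q)\le H$, with the following property. If $Y\le G$
is locally finite, $Q\le Y$, and $C_Y(Q)$ is infinite, then $Y\le H$.
\end{theorem}

We will usually apply this in the following form.

\begin{corollary}\label{fusion}
If $Q^g\le H$ and $C_H(Q^g)$ is infinite, then $g\in H$.
\end{corollary}

\begin{proof}
The theorem gives $H^{g^{-1}}\le H$. As $g$ has finite order, it normalizes
$H$. Now apply the theorem to $H\gen g$.
\end{proof}

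\subsection{The choice of $Q$}

By Lemma \ref{bounded} and Theorem \ref{maxrank}, an elementary subgroup of
rank $m$ lies in a hull. So the members of $\XX$ of 2-rank $m$ have unbounded
order. We are in {\em Case} I, II or III according to the first of the three
classes in which they have unbounded order. In Cases II and III, the same two
results and Lemma \ref{finitegroups} show that every elementary subgroup of
rank $m$ has a centralizer of bounded order.

\begin{lemma}\label{choice}
There is an elementary subgroup $Q$ such that $N_G(Q)$ is infinite and locally
finite, and such that in a hull $X^*$ of $N_G(Q)$ the group
$\bT=C_\bX(Q)^\circ$ is a torus. Moreover $X^*$ has 2-rank $m$, and the
following hold in the respective cases.
\begin{enumerate}
\item[I.] $X^*$ is in class I, and $Q$ is standard.
\item[II.] $X^*$ is in class II, $\bT$ is a maximal torus, and
$Q=\bT[2]^\sigma$ has rank $m-1$. The map $\sigma$ acts on $\bT$ as
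$\epsilon q$, composed with triality in type ${}^3D_4$.
\item[III.] $X^*$ is in class III, and $Q$ is a hyperplane of an elementary
group of rank $m$. In an orthogonal group, $Q$ consists of the sign changes
that agree on two basis vectors $e_1,e_2$ with the same norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a sufficiently large $X\in\XX$ of 2-rank $m$ in the appropriate class. We
choose $Q\le X$ with $C_X(Q)$ large, so that $C_G(Q)$ is infinite by Lemma
\ref{bounded}.

In Case I take $Q$ standard. Then $C_G(Q)$ is abelian. The group $Q$ cannot be
exceptional in $X^*$, since for $m=4$ the group $N_X(Q)$ induces an
automorphism of order five on it.

In the other cases $Q$ will be a hyperplane of an elementary group $Q\gen w$ of
rank $m$. Then $C_G(Q)$ is locally finite by Fact \ref{shunkov}, and $\bT$ is a
torus inverted by $w$.

In Case II we have $m\ge3$, and we choose $Q\le X$ as in the statement. Then
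$C_X(Q)$ contains an element of order four and a homocyclic group of rank $m-1$
and large exponent. So $\dim\bT\ge m-1$ by Fact \ref{centralizers}(1). In class
III this allows only ${}^2G_2$, which has no element of order four, and
$\POm_6$, where no element inverts a maximal torus. So $X^*$ is in class II,
$\bT$ is maximal, and $\sigma$ acts on it as $\pm q$, up to triality. The
elements of $C_{X^*}(Q)$ outside $\bT$ are involutions. The element of order
four therefore lies in $\bT$, and the sign is $\epsilon$.

In Case III take $X$ mixed if there are arbitrarily large mixed groups of
2-rank $m$ in $\XX$, and choose $Q\le X$ as in the statement. If $X^*$ is
orthogonal, then $Q$ is determined in it by two basis vectors, as $\bT\ne1$.
Only for mixed $X^*$ is there anything more to prove. In that case $X$ is
mixed, and $C_X(Q)$ contains a plane rotation of order four. If the two vectors
had norms in different classes, $C_{X^*}(Q)$ would have no element of order
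four.
\end{proof}

Fix such $Q$ and $X^*$, and put
$$H=G\cap X^*,\qquad T=C_G(Q)\cap\bT.$$
Then $N_G(Q)\le H$. The group $T$ is abelian of finite index in $N_G(Q)$, and
has finitely many elements of each order.

\begin{lemma}\label{rigidity}
Let $Q\le R\le H$ with $R$ finite. If $g\in N_{X^*}(R)$ has finite order and
centralizes $C_\bX(R)^\circ$, then $g\in H$.
\end{lemma}

\begin{proof}
The group $T_R=T\cap C_\bX(R)^\circ$ has finite index in $N_G(R)$. So $g=g_0t$
with $g_0\in N_G(R)$ and $t\in T_R^*$. Both $g$ and $t$ centralize $T_R$. Hence
$g_0$ does too, and so commutes with $t$. Thus $t$ has finite order, and
therefore lies in $T_R$.
\end{proof}

\subsection{Components of rank one}\label{sec:rankone}

Let $X_1^*$ be any hull containing $Q$ in which $Q$ has infinite centralizer.
We will prove that
$$X_1^*\le H^*.\leqno(U)$$
This gives Theorem \ref{uniqueness}. Applied to a hull of $Y$, it gives
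$Y\le H$. Applied to $X^*$, it shows that $H$ is the directed union of almost
all the $X_F$, and then Fact \ref{unions}(1) identifies $H$.

As $C_G(Q)$ is abelian-by-finite, $\bT_1=C_{\bX_1}(Q)^\circ$ is a nontrivial
torus, and $\bT_1\cap X_1^*\le H^*$. Every involution of $\bT_1\cap X_1^*$ lies
in $Q$. Otherwise we would obtain elementary subgroups of rank $m+1$ in Case I,
and of rank $m$ with unbounded centralizers in the other cases.

A {\em rank one component} of $X_1^*$ is a component $J$ of $C_{X_1^*}(P)$ for
some hyperplane $P$ of $Q$. Let $\bJ$ be its closure, and take
$v\in Q\setminus P$. By Fact \ref{centralizers}(2), $J$ is of the form $\SL_2$
or $\PSL_2$, and $v$ acts on it as an involution of $\PGL_2$.

Let $u\in J$ invert $\bT_1\cap\bJ$. Since $Z(J)\le Q$, the element $u$
normalizes $Q$. If $v$ acts on $J$ as an inner automorphism, let $y\in J$
induce it; otherwise let $y=1$. Put
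$$R=\gen{Q,u,y}.$$
The elements $u,v$ induce a four-group in $\PGL_2$. Its normalizer provides an
element $g_J\in N_J(R)$ of finite order which moves the image of $v$. In the
inner case we take $g_J$ of order three. In the outer case it interchanges the
images of $v$ and $vu$. In each simple factor of $\bJ$, the tori centralized by
$v$ and $v^{g_J}$ lie in no common Borel subgroup, so
$$\bJ\le\gen{\bT_1,\bT_1^{g_J}}.$$

Decomposing $\Lie\bX_1$ under $Q$ shows that it is the sum of the Lie algebras
of the groups $C_{\bX_1}(P)$. Hence
\begin{equation}\label{span}
\Lie\bX_1=\Lie C_{\bX_1}(\bT_1)+\sum_J\Lie\bJ,
\end{equation}
where $J$ runs over the rank one components. Lemmas \ref{torus} and
\ref{counting} now give the following.

\begin{lemma}\label{generation}
If $g_J\in H^*$ for every rank one component $J$, then $(U)$ holds.
\end{lemma}

\subsection{Case III}

\begin{lemma}\label{pigeonhole}
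In Case III, let $E>Q$ be elementary of rank $m$. Suppose that $g\in N_G(E)$
induces a transvection, or has order three and centralizes a hyperplane of $Q$.
Then $g\in H$.
\end{lemma}

\begin{proof}
By Lemma \ref{rigidity}, $N_{X^*}(E)\le H$. It suffices to show that $g$
normalizes an $H$-conjugate of $Q$, or that $Q^g$ is such a conjugate. In
$\PSL_2$ and ${}^2G_2$ all hyperplanes of $E$ are conjugate under $N_{X^*}(E)$,
and we are done.

Suppose that $X^*$ is $\PSp_8$, or is orthogonal and not mixed. Then
$N_{X^*}(E)$ induces at least $\Omega_6^-(2)$ or the alternating group on the
basis \cite[\S\S4.2, 4.6]{KL}. So it is transitive on the hyperplanes with
infinite centralizer in $\bX$. These correspond to the nonsingular vectors of
the quadratic space $E$, or to pairs of basis vectors. Every subgroup of $E$ of
order at most four lies in one of them. In the first case this is because $E$
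has Witt index two. In the second it is because, for $n\ge5$, two given sign
changes take the same pair of values on some two basis vectors. As
$|[E,g]|\le4$, the element $g$ normalizes an $H$-conjugate of $Q$.

Now suppose that $X^*$ is mixed. Write $Q_{ij}$ for the hyperplane attached to
$e_i,e_j$, so that $Q=Q_{12}$. The group $N_{X^*}(E)$ induces exactly the
permutations preserving the classes of the norms, and its transvections are
transpositions. The class of $e_1,e_2$ contains a third vector $e_3$, as its
size is odd. The three conjugate hyperplanes $Q_{12},Q_{13},Q_{23}$ cover $E$,
so any transvection normalizes one of them. This proves the first assertion.

Let $g$ have order three, with $Q^g\ne Q$. Conjugating the transposition $(12)$
by powers of $g$ gives transvections with axes $Q$, $Q^g$, $Q^{g^2}$. By the
first assertion these are transpositions preserving the classes. Their axes
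contain a common subgroup of index four. So the three pairs either form a
triangle, or partition a basis of six vectors. The latter is impossible, as the
classes have odd size. Hence $Q^g$ is $H$-conjugate to $Q$.
\end{proof}

\begin{proof}[Proof of $(U)$ in Case III]
If $J$ is of the form $\PSL_2$, then $R=Q\gen u$ is elementary of rank $m$. So
$g_J\in H^*$, by Lemma \ref{pigeonhole} applied in each coordinate. By Lemma
\ref{generation} we may assume that some rank one component is of the form
$\SL_2$. Let $z\in\bT_1\cap Q$ be its central involution. Then $N_G(Q)$ has
elements of order four, so $X^*$ is not a Ree group. Hence $\dim\bT=1$, and
each element of $N_G(Q)$ centralizes or inverts $T$.

Let $J$ be any rank one component of the form $\SL_2$, with $P,u,v$ as above.
Since $T^*\cap\bT_1$ is dense in $\bT_1$, the element $u$ inverts all of
$\bT_1$. So $u$ centralizes $z$. But $[u,v]\ne1$, so $z\in P$, and $z$
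centralizes $\bJ$.

Let $\bY$ be generated by $\bT_1$ and the tori $\bT_1^{g_J}$ for $J$ of the
form $\PSL_2$. By \eqref{span}, $z$ acts trivially on $\Lie\bX_1/\Lie\bY$. As
$z$ is not central in $\bX_1$, it acts nontrivially on some $\bJ\le\bY$. Then
$[\bJ,z]$ also acts trivially on this quotient, and contains a nontrivial
torus. So $\bY=\bX_1$ by Lemma \ref{torus}, and Lemma \ref{counting} gives
$(U)$.
\end{proof}

\subsection{Cases I and II}

Here we treat $X^*$ first.

\begin{lemma}
In Cases I and II we have $X^*\le H^*$.
\end{lemma}

\begin{proof}
Each rank one component $J$ of $X^*$ comes from a $\sigma$-orbit of root
subgroups. It is of the form $\SL_2$ and equals $\bJ^\sigma$. We claim that $u$
can be chosen in $H$.

Start with any choice, and let $u_0\in N_G(Q)$ be one of its coordinates. For
almost all coordinates we have $u_0\in uT^*$ and $u_0^2=u^2$. Then
$t=u^{-1}u_0\in X^*$ centralizes $QT$, so it lies in $\bT$, and $t^u=t^{-1}$.
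Write $t=t_1t_2$ with $t_1\in\bT\cap\bJ$ and $t_2\in C_\bT(\bJ)$. Then
$t_2^2=1$, so $\sigma$ fixes $t_2$, except possibly in type ${}^3D_4$. In that
type we replace $t_2$ by $t_2t_2^\sigma t_2^{\sigma^2}$, which is
$\sigma$-fixed and congruent to $t_2$ modulo $\bJ$, and adjust $t_1$. Now
$t_1\in J$, and hence $t_2\in Q$. So $ut_1=u_0t_2$ lies in $J\cap H$, as
claimed.

By Lemma \ref{rigidity} we also have $y\in H$, so $R\le H$. The torus
$C_\bX(R)^\circ$ centralizes $\bJ$. A second application of Lemma
\ref{rigidity} gives $g_J\in H$, and Lemma \ref{generation} applies.
\end{proof}

For an arbitrary $X_1^*$, the element $v^{g_J}$ lies in $R$ and so normalizes
$Q$. The next lemma, applied in each coordinate, therefore gives $g_J\in H^*$.
This completes the proof of $(U)$ and of Theorem \ref{uniqueness}.

\begin{lemma}
In Cases I and II, let $Q=P\gen v$ with $P$ a hyperplane. If $g\in C_G(P)$ and
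$a=v^g$ normalizes $Q$, then $g\in H$.
\end{lemma}

\begin{proof}
We have $Q^g=P\gen a\le H$, and we must show that $Q^g$ is $H$-conjugate to
$Q$. We first show that
$$\text{$Q^g$ lies in a maximal torus of $\bX$.}$$
This holds for all four-groups in $G_2$ and ${}^3D_4$, so we put these types
aside. Write $C_\bX(P)^\circ=\bJ\bZ$, with $\bJ$ semisimple and $\bZ$ the
connected center. Let $W_P$ be the Weyl group of $\bJ$. If $a$ acts on $\bT$ as
an element of $W_P$, then $a\in\bJ\bZ$ and the claim follows. This is always so
in Case I, where transvections are reflections.

In Case II the pointwise stabilizer of $P$ in the Weyl group $W$ is $\pm W_P$.
For $E_7$ and $E_8$ the group $W/\{\pm1\}$ is $\Sp_6(2)$ or $O_8^+(2)$, and its
transvections are the images of the reflections. For $F_4$ it is the stabilizer
in $\mathrm{GL}_4(2)$ of a plane. It has one transvection for each of the
twelve axes given by short roots, and seven for each of the three given by long
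roots. For $C_n$ with $n\ne2,4$, the transvections are the reflections in short
roots and the sign changes, the latter having the common kernel of the long
roots as axis.

In each of these types $\bJ$ is trivial, or is a single $\SL_2$, or has full
rank, in which case $-1\in W_P$. So we may suppose that $\bJ$ is $1$ or $\SL_2$
and that $a$ inverts $\bZ$. Then $P\le\bZ$. If $t\in\bZ[4]\cap X^*$ and
$t^2\in P$, then $t\in H$ induces on $Q^g$ the automorphism which fixes $P$ and
sends $a$ to $at^2$. Since $\bT[4]\le\bX^\sigma$ and $|\bX^\sigma:X^*|\le2$, we
obtain at least $|P|/2=2^{m-3}$ such automorphisms. But $G$ induces only
$|W_P|$ automorphisms of $Q$ fixing $P$. As $m\ge4$, this forces $m=4$ and
$\bJ=\SL_2$.

Thus the type is $\PSp_6$, and $P$ is the image of $\gen{z,i}\le\Sp_6$, where
$z$ is the central involution of $\bJ$ and $i^2=-1$. A lift $\tilde a$ of $a$
centralizes $z$ and inverts $i$. Its action on the two-dimensional eigenspace
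of $z$ shows that $\tilde a^2=-1$. So $\gen{i,\tilde a}\cong Q_8$, and this
group extends to a subgroup $\SL_2(3)$ centralizing $z$. Hence $H$ induces on
$Q^g$ an automorphism of order three fixing $z$, and so $G$ induces one on $Q$.
But the stabilizer of $z$ in $W(C_3)$ is a 2-group. This contradiction proves
the claim.

In Case I it follows that $Q^g$ is standard, and so conjugate to $Q$. In Case
II, $\sigma$ acts on the torus $C_\bX(Q^g)^\circ$ with a sign $\pm\epsilon$,
and the sign determines the conjugacy class of $Q^g$ in the groups $X_F\le H$.
Suppose that the sign is $-\epsilon$. Then $C_H(Q^g)$ contains an element of
odd prime order $\ell$, and so does the isomorphic copy $C_G(Q)$ of $C_G(Q^g)$.
So for almost all $F$ the prime $\ell$ divides both $q+\epsilon$ and
$q-\epsilon$, or both $q^3+\epsilon$ and $q^3-\epsilon$. This is impossible.
\end{proof}

\section{Involutions with a unique fixed point}\label{sec:normality}

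From now on $H$ is the group just constructed, defined over a field $K$ of
characteristic $p$. The following theorem drives the descent.

\begin{theorem}\label{normality}
Let $P\gen v\le H$ be elementary, and let $J$ be the layer of $C_H(P)$. Suppose
that $v$ centralizes no component of $J$, and that
$$g\in C_G(P),\ v^g\in H\quad\Longrightarrow\quad g\in H.$$
Then $J$ is normal in $C_G(P)$.
\end{theorem}

Put $L=C_G(P)$ and $M=C_H(P)$, and let $L$ act on the right cosets of $M$. By
hypothesis $v$ fixes only the point $\alpha=M$. Consequently $C_L(v)\le M$.
Also every finite 2-subgroup of $L$ containing $v$ fixes $\alpha$, since the
orbit of $\alpha$ under it has odd length.

\begin{lemma}\label{dihedral}
Let $\beta\ne\alpha$, and let $D$ be the stabilizer of $\alpha$ and $\beta$.
\begin{enumerate}
\item $\beta=\alpha h$ for some element $h$ of odd order inverted by $v$.
\item Every element of $v^M$ is $D$-conjugate to an element of $v(D\cap D^v)$.
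\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ be a conjugate of $v$ fixing $\beta$. Write $vb=h^2y$ with
$h,y\in\gen{vb}$, where $h$ has odd order and $y$ is a 2-element. The 2-groups
$\gen{v,y}$ and $\gen{b,y}$ fix $\alpha$ and $\beta$ respectively, so
$y\in D\cap D^v$. Since $b=(vy)^h$, we have $\beta=\alpha h$. The involution
$k_b=vh$ interchanges $\alpha$ and $\beta$, and $b^{k_b}=vy^{-1}$.

Fix one involution $k$ interchanging $\alpha$ and $\beta$. Given $a\in v^M$,
apply the above to $b=a^k$. Then $kk_b\in D$ conjugates $a$ to $vy^{-1}$.
\end{proof}

\begin{lemma}\label{unipotent}
Let $Y\le L$ be locally finite. If $Y$ contains $v$ and a $p$-subgroup of
infinite rank, then all $p$-elements of $Y$ fix $\alpha$.
\end{lemma}

\begin{proof}
Let $X_1^*$ be a hull of $PY$. It has characteristic $p$, because the $p$-rank
is bounded in other characteristics. So the $p$-elements of $Y$ lie in the
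layer of $C_{X_1^*}(P)$, and it suffices to show that each component lies in
$M^*$. This is clear for a component centralized by $v$. Let $I$ be the product
of any other $\gen v$-orbit of components, with closure $\mathbf I$.

Apply the $Z^*$-theorem \cite{Gl} to $I\gen v/Z(I)$ in each coordinate. We find
$g\in I$ such that $v$ and $v^g$ generate a 2-group in each coordinate, and
induce distinct commuting automorphisms of $I$. Then $v^g\in M^*$, so
$g\in M^*$. Put
$$\bC=C_{\mathbf I}(v)^\circ,\qquad \bY=\gen{\bC,\bC^g}.$$
The group $\bY$ is stable under $v$ and $\sigma$. As $v$ acts by $-1$ on
$\Lie\mathbf I/\Lie\bY$, the group $[\bC^g,v]$ acts trivially there.

Now $[\bC^g,v]\ne1$. Otherwise $\bC^g=\bC$, and the commuting involutions
$v,v^g$ would have the same fixed space on $\Lie\mathbf I$, and so would induce
the same automorphism. Being a connected normal subgroup of a reductive group,
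$[\bC^g,v]$ contains a nontrivial torus. By Lemma \ref{torus}, $\bY$ contains a
simple factor of $\mathbf I$, and hence all of them. Lemma \ref{counting} gives
$I\le M^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normality}]
The group $J$ is generated by the $p$-elements of $M$. So it suffices to show
that $J$ fixes every point $\beta$. Take $D$ and $h$ as in Lemma
\ref{dihedral}.

Suppose first that $D$ has an infinite $p$-subgroup. This has infinite rank, as
it is unipotent. For $i$ modulo the odd number $|h|$, let $U_i$ be generated by
the $p$-elements fixing $\alpha$ and $\alpha h^i$. The conjugate $vh^i$ of $v$
interchanges these points, so it normalizes $U_i$. Its fixed point is
$\alpha h^{i/2}$. Lemma \ref{unipotent}, applied to these conjugates, gives
$$U_1\le U_{1/2}\le U_{1/4}\le\cdots.$$
This sequence is periodic, so all its terms equal $U=U_1$. Thus $U$ is
normalized by $vh$ and $vh^{1/2}$, and hence by $v$. It is also normalized by
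$D$. By Lemma \ref{dihedral}(2) it is normalized by $\gen{v^M}$, which contains
$J$. So $U$ is a product of components of $J$. If $D$ has no infinite
$p$-subgroup, we put $U=1$.

Suppose that $U\ne J$, and let $\bJ_1$ be the closure of the product of the
remaining components. It is normalized by $D$ and $v$. Let $\bD$ be the closure
of the image of $D$ in $\Aut\bJ_1$. A periodic linear group in characteristic
$p$ without infinite $p$-subgroups is abelian-by-finite \cite[Chapter 9]{We}.
Applying this to $D$ or to its image, we see that $\bD^\circ$ is a torus.

The algebraic group $(\bD\cap\bD^v)\gen v$ has finitely many classes of
involutions. So by Lemma \ref{dihedral}(2), a dense subset of the $\bJ_1$-class
of $v$ lies in finitely many $\bD$-orbits. The dimension of this class is then
at most the rank of $\bJ_1$, contrary to Fact \ref{centralizers}(3). Hence
$J=U\le D$.
\end{proof}

\section{The descent}\label{sec:descent}

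It remains to find a chain of subgroups to which Theorem \ref{normality}
applies.

\begin{theorem}\label{chain}
There is a chain $Q=P_0>P_1>\dots>P_s=1$, each term a hyperplane of the
preceding one, with the following properties. Write $J_j$ for the layer of
$C_H(P_j)$, and let $1\le j\le s$.
\begin{enumerate}
\item $T\cap J_j$ is infinite, and $P_{j-1}$ centralizes no component of $J_j$.
\item $|Q:Q\cap J_jP_j|\le2$.
\item If $C_G(P_{j-1})\le H$, $g\in C_G(P_j)$ and $P_{j-1}^g\le H$, then
$g\in H$.
\end{enumerate}
\end{theorem}

Property (1) will be clear from the definition of the chains. For (3), write
$P_{j-1}=P_j\gen v$ and $a=v^g$. The hypotheses give
\begin{equation}\label{embedding}
C_{J_j}(a)\le C_H(P_{j-1}^g)\le C_H(P_{j-1})^g.
\end{equation}
In particular, the layer of $C_{J_j}(a)$ embeds in $J_{j-1}$.

If $j=1$, then (3) follows from Corollary \ref{fusion}, since $C_{J_1}(a)$ is
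infinite. So let $j\ge2$. Each of the following conditions implies $g\in H$.
\begin{enumerate}
\item[(a)] $P_{j-1}^g$ is $H$-conjugate to a subgroup of $Q$.
\item[(b)] $Q\le J_{j-1}P_{j-1}$ and $J_{j-1}^g\le H$.
\item[(c)] $H$ is orthogonal, and $C_H(P_{j-1}^g)\cong C_H(P_{j-1})$.
\end{enumerate}
In (a) we may assume $P_{j-1}^g\le Q$, and then $QT\le C_G(P_{j-1}^g)\le H^g$.
In (b) the group $H$ contains $Q^g$ and $(T\cap J_{j-1})^g$. In (c) the second
inclusion in \eqref{embedding} is an equality, so $(QT)^g\le H$. Indeed, an
injective endomorphism of $C_H(P_{j-1})$ is onto on the layer by Fact
\ref{unions}(2), and also on the quotient, which for our chain is a finite
extension of a periodic locally cyclic group. In all three cases Corollary
\ref{fusion} applies.

\subsection{Cases I and II}

For $G_2$ and ${}^3D_4$, let $P_1$ be any subgroup of order two in the
four-group $Q$. In the other types, order the simple roots $\alpha_i$ relative
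to $\bT$, and put
$$P_j=\{x\in Q:\alpha_1(x)=\dots=\alpha_j(x)=1\}.$$
The roots of $J_j$ are those whose restriction to $Q$ is a product of the
restrictions of some of $\alpha_1,\dots,\alpha_j$. We choose the order so that
the groups $J_j$ have the following types, beginning with short roots in $C_n$
and $F_4$.

\begin{center}
\begin{tabular}{ll}\toprule
$H$ & Types of $J_1,\dots,J_s$\\ \midrule
$\PSL_n^\eta$, $m=n-1$ & $A_1,\dots,A_{n-1}$\\
$\PSL_n^\eta$, $m=n-2$ & $A_1,\dots,A_{n-4},\ A_{n-3}A_1,\ A_{n-1}$\\
$\PSp_{2n}$ & $A_1,\dots,A_{n-1},\ C_n$\\
$F_4$ & $A_1,\ A_2,\ C_3A_1,\ F_4$\\
$E_6^\eta$ & $A_1,\dots,A_4,\ D_5,\ E_6$\\
$E_7$ & $A_1,\dots,A_4,\ D_5,\ E_6,\ E_7$\\
$E_8$ & $A_1,\dots,A_4,\ D_5,\ E_6,\ E_7A_1,\ E_8$\\ \bottomrule
\end{tabular}
\end{center}

For even $j$ with $0<j<s$, the type of $J_j$ is $A_j$ or $E_6$, and its Cartan
matrix has odd determinant. So the elements $\alpha_i^\vee(-1)$ with $i\le j$
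generate $Q$ modulo $P_j$, and $Q\le J_jP_j$. The same inclusion is trivial for
$j=0$ and $j=s$. Since $J_{j-1}\le J_j$, property (2) follows for every $j$.

We prove (3), first for $2\le j<s$. Let $I$ be the component of $J_j$ of
largest rank. We claim that
$$\text{the layer of $C_I(a)$ is $J_{j-1}^g$, and $a$ is inner-diagonal on
$I$.}$$
The element $a$ cannot centralize $I$. Apart from the centralizer of an
inner-diagonal involution having the same type as $J_{j-1}$, the possible
layers are as follows.

\begin{center}
\begin{tabular}{lll}\toprule
$I$ & $J_{j-1}$ & Other layers\\ \midrule
$A_j$ & $A_{j-1}$ & $A_{i-1}A_{j-i}$ $(1<i<j)$, $\Sp_{j+1}$, $\Omega_{j+1}$\\
$C_3$ & $A_2$ & $C_2A_1$\\
$D_5$ & $A_4$ & $D_4$, $A_3A_1A_1$, $B_4$, $B_3A_1$, $B_2B_2$\\
$E_6$ & $D_5$ & $A_5A_1$, $F_4$, $C_4$\\
$E_7$ & $E_6$ & $D_6A_1$, $A_7$\\ \bottomrule
\end{tabular}
\end{center}

No entry of the last column is isogenous to a section of the corresponding
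entry of the middle column, except $\Omega_{j+1}$ for $j=2,4,5$. These three
groups have no nontrivial representation of degree $j$, so they do not embed in
$J_{j-1}\cong\SL_j^\pm(K)$. The claim now follows from Fact \ref{unions}(2).

If $j$ is odd, then (b) holds. If $j$ is even, then $J_j=I$, and both its
center and its group of outer diagonal automorphisms have odd order. So
$a=a_1c$, where $a_1\in J_j$ is an involution, $c$ centralizes $J_jP_j$, and
$c^2=1$. As $c$ centralizes $Q$ and $T\cap J_j$, it lies in $T$, and hence in
$Q$. Centralizers of involutions in the closure of $J_j$ are connected, so
$a_1$ is $J_j$-conjugate into $Q$. Thus (a) holds.

Finally let $j=s$. By \cite[Table 4.5.1]{GLS}, every involution of $H$ is
conjugate into $Q$, with one possible exception. This is a class in
$\PSL_n^\eta$, for $n$ even, whose two eigenspaces are interchanged by
$\sigma$. The closure of its layer has type $A_{n/2-1}A_{n/2-1}$, which is not
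a section of $A_{n-2}$ or of $A_{n-3}A_1$. So (a) holds again.

\subsection{Orthogonal groups}

Let $H=\POm_n(K)$, and let $Q$ be defined by the orthogonal basis
$e_1,\dots,e_n$ as in Lemma \ref{choice}. Order the basis so that the vectors
in the class of $e_1$ come first. Put $k=j+2$ and $V=\gen{e_1,\dots,e_k}$, and
let $P_j$ consist of the elements of $Q$ which are scalar on $V$. We stop when
$P_j=1$.

We postpone the last step for even $n$, where $J_s=H$. At every other step
$J_j=\Omega(V)$. The eigenspaces of $P_j$ are $V$ and the remaining coordinate
lines, except that for even $n$ and $k=n-2$ they are $V$ and $V^\perp$.

An element of $Q$ lies in $J_jP_j$ if its restriction to $V$ lies in
$\pm\Omega(V)$. Suppose that $e_1,\dots,e_k$ lie in one class. Then the index
in (2) is $1$ for odd $k$, and at most $2$ for even $k$. Otherwise $k$ is odd
or $V$ has nonsquare determinant, and $\pm\Omega(V)$ has index two in $O(V)$.
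This proves (2).

For (3) we have $k\ge4$, and $C_H(P_{j-1})$ is a finite extension of
$\Omega_{k-1}(K)$. A lift of $a$ preserves the eigenspaces of $P_j$, and is not
scalar on $V$. If it has square $-1$, then $C_{J_j}(a)$ contains
$\SL_{k/2}^\pm(K)$, which has no faithful orthogonal representation of degree
less than $k$. If its eigenspaces on $V$ have dimensions $i,k-i\ge2$, then a
subgroup of finite index in $\Omega_i(K)\times\Omega_{k-i}(K)$ embeds in
$\Omega_{k-1}(K)$. This too is impossible. In a faithful orthogonal
representation over $K$, a factor $\Omega_l(K)$ acts nontrivially on
composition factors of total degree at least $l$. Composition factors on which
both factors act nontrivially, taken with their duals and Galois conjugates,
already have total degree at least $k$.

So $a$ acts on $V$ as plus or minus the reflection in a vector $f$. By Fact
\ref{unions}(2), $\Omega(V\cap f^\perp)\cong J_{j-1}$. The eigenspaces of
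$P_{j-1}^g$ are $V\cap f^\perp$ and $n-k+1$ lines. If $H$ is mixed, then the
centralizers of $P_{j-1}$ and $P_{j-1}^g$ are both isomorphic to
$$S(O_{k-1}\times O_1^{\,n-k+1})/\{\pm1\},$$
and (c) holds. If $H$ is not mixed, then the triviality of the spinor norm of
$a$ shows that these lines all have square norm, or that $n$ is even and they
all have nonsquare norm. So an isometry or a similitude carries $P_{j-1}$ to
$P_{j-1}^g$, and again (c) holds.

Now take the last step for even $n$. Here $v$ has eigenspaces of dimensions $2$
and $n-2$, and $J_{s-1}$ has type $D_{n/2-1}$. If $a$ lifts to an involution,
then comparison of ranks shows that one of its eigenspaces is a plane. By Fact
\ref{unions}(2) the other has the same type as that of $v$, so $a$ is conjugate
to $v$. If $a$ lifts to an element of order four, then $A_{n/2-1}$ is a section
of $D_{n/2-1}$, so $H=\POm_8^+(K)$. A triality automorphism then carries $a$ to
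an element of the previous kind, and so to a conjugate of $v$. In either case
(c) holds.

\subsection{The remaining groups}

For $\PSL_2$ we have $s=1$, and there is nothing more to prove. For ${}^2G_2$
let $P_1$ have order two. Then $C_H(P_1)=P_1\times\PSL_2(K)$, which gives (2).
All involutions of $H$ are conjugate, so (a) holds for $j=2$.

Let $H=\PSp_8(K)$. We may take $Q$ to be the image of
$\gen x\otimes D_8\otimes D_8$, where $x\in Q_8$ has order four. Let $d$ be a
noncentral involution of $D_8$, and let $P_1,\dots,P_4$ be the images of
$$1\otimes D_8\otimes D_8,\quad 1\otimes\gen d\otimes D_8,\quad
1\otimes1\otimes D_8,\quad 1\otimes1\otimes\gen d.$$
Then $s=5$, and the groups $J_1,\dots,J_4$ are
$$\Omega_3(K),\quad \SL_2(K)\circ\SL_2(K),\quad \Omega_5(K),\quad
\Sp_4(K)\circ\Sp_4(K).$$
For $j=1,3$ we have $C_H(P_j)=P_j\times J_j$, which gives (2).

Let $j=2$ or $4$. If $a$ interchanges the two components of $J_j$, then (b)
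holds by Fact \ref{unions}(2). Otherwise $C_{J_j}(a)$ contains, for $j=2$, the
points of a two-dimensional torus, and for $j=4$, a group of type $A_1A_1$ with
infinite centralizer. By \eqref{embedding} we would find such subgroups, up to
finite index, in $\Omega_3(K)$ and $\Omega_5(K)$ respectively. This is
impossible.

For $j=3$, the argument for orthogonal groups shows that $a$ acts on $J_3$ as a
conjugate of $v$, so (a) holds. For $j=5$, the involutions of $H$ not conjugate
to $v$ have layers of type $C_3A_1$ or $A_3$. Neither is a section of $C_2C_2$,
so (a) holds. This completes the proof of Theorem \ref{chain}.

\subsection*{Conclusion}

\begin{proof}[Proof of the Main Theorem]
Take $H$ and $Q$ from Theorem \ref{uniqueness}, and the chain from Theorem
\ref{chain}. We show by induction that $C_G(P_j)\le H$. This holds for $j=0$.

Suppose that it holds for $j-1$. By properties (1) and (3) and Theorem
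\ref{normality}, $J_j$ is normal in $C_G(P_j)$. By (2) there is $w\in Q$ with
$Q\le J_jP_j\gen w$. Let $g\in C_G(P_j)$, and put
$$Y=J_jP_j\gen{w,w^g}.$$
This group is locally finite. It contains $Q$ and $Q^g$, each with infinite
centralizer in $J_j$. So $Y\le H$ by Theorem \ref{uniqueness}, and then
$g\in H$ by Corollary \ref{fusion}.

For $j=s$ we obtain $G=C_G(1)=H$.
\end{proof}

\end{document}
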